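\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\AAA}{\mathbb{A}}
\DeclareMathOperator{\Op}{Opp}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}

\title[Twin building lattices and asymptotic cut-points]
{A short proof that twin building lattices have no asymptotic cut-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Caprace, Dahmani and
Guirardel that twin building lattices have linear divergence, and hence
no cut-points in their asymptotic cones. It bounds the divergence by
$17n$, whatever the type of the buildings.
\end{abstract}

\maketitle

One of the first questions about the coarse geometry of a finitely
generated group is whether its asymptotic cones can be disconnected by
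removing a point. They can for a non-trivial free group, and they cannot
for a product of two infinite groups. For twin building lattices, the
main examples of which are Kac--Moody groups over large enough finite
fields, the question was answered by Caprace, Dahmani and
Guirardel~\cite{CDG}. This note gives a short proof of their result.

\begin{thm}\label{thm:cut-point}
If $\Gamma$ is a twin building lattice, then no asymptotic cone of
$\Gamma$ has a cut-point.
\end{thm}

Dru\c{t}u, Mozes and Sapir \cite[Proposition~1.1]{DMS} showed that the
absence of asymptotic cut-points amounts to linear \textbf{divergence}:
two elements $a,b$ can be joined, at a cost linear in their distance, by
a path that keeps well away from a given third element $c$. As
in~\cite{CDG}, it is this quantitative statement that we prove
(Theorem~\ref{thm:divergence}). Local finiteness plays no role, so the
proof also covers Kac--Moody groups over arbitrary fields.

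An element of $\Gamma$ has a coordinate in each of the two twinned
buildings. We keep the plan of~\cite{CDG}, which is to retreat from $c$
and then move each coordinate in turn while the other one remains far
away. In~\cite{CDG} the latter coordinate is confined to an apartment
disjoint from a large ball. Finding such an apartment is the main
difficulty there. It is done with pencils of parallel walls, the Parallel
Wall Theorem of Brink and Howlett, and projections in Davis's CAT(0)
realization.

Two observations make that apartment unnecessary. First, the
gallery-lifting lemma of Caprace and R\'emy \cite[Lemma~2.1]{CR} remains
true when the apartment in its statement is replaced by the complement of
a ball. Secondly, when the detour is closed up, one coordinate describes
a loop, and a loop strays from its base point by at most half its length.
Moving the base point $k$ steps further from $c$ adds only $k$ to our
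bound on the length of the loop, so there is a net gain of $k/2$. We use
no result of \cite{CDG}, \cite{CR} or \cite{DMS}; the only input is the
four standard facts listed below.

\medskip
The setting is that of~\cite{CDG}. We fix a thick twin building
$X=(X_+,X_-)$ of type $(W,S)$, with $S$ finite, and write $\Op(X)$ for
the set of pairs $x=(x_+,x_-)$ of opposite chambers. We let $\Gamma$ be
any group that acts on $X_+$ and $X_-$ by automorphisms, preserves the
twinning, and is transitive on $\Op(X)$. Twin building lattices are of
this kind.

\subsection*{Panels and opposite chambers}

We regard each $X_\eps$, for $\eps\in\{+,-\}$, as a set of chambers with
the gallery distance $d_\eps$, and a panel as the set of chambers
containing it. Thickness means that every panel has at least three
chambers. The following facts can be found in \cite[Chapter~2, \S5.3 and
\S5.8]{AB}.

\begin{enumerate}
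\item[(F1)] Given a chamber $c$ and a panel $P$ of $X_\eps$, exactly one
chamber of $P$ is nearest to $c$, and all the others are one step
further from $c$.

\item[(F2)] If $W$ is infinite and $c,y\in X_\eps$, then $y$ is the
chamber nearest to $c$ in at least one of the panels containing $y$.
(Indeed, if $w$ is the Weyl distance from $c$ to $y$, then
$\ell(ws)>\ell(w)$ for some $s\in S$, as $W$ is infinite.)

\item[(F3)] Let $x\in\Op(X)$ and $s\in S$, and let $P_\pm$ be the
$s$-panel of $x_\pm$. Then each chamber of $P_\eps$ is opposite all the
chambers of $P_{-\eps}$ but one.

\item[(F4)] Every $x\in\Op(X)$ lies in a twin apartment
$(\AAA_+(x),\AAA_-(x))$. Here $\AAA_\eps(x)$ is an apartment of $X_\eps$
whose only chamber opposite $x_{-\eps}$ is $x_\eps$.
\end{enumerate}

We make $\Op(X)$ a graph by joining distinct pairs $x,y$ whenever there
is $s\in S$ such that, for both signs $\eps$, the chambers $x_\eps$ and
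$y_\eps$ lie in the same $s$-panel. Thus each coordinate moves by at most
one step along an edge, and one of them is allowed to stand still.

\subsection*{Lifting galleries}

Call a set $Y\subseteq X_\eps$ \textbf{firm} if every panel that meets
$Y$ has at least two chambers in $Y$. Apartments are firm, and so is
$X_\eps$. For any chamber $c\in X_\eps$ and any $n$, the set
\begin{equation}\label{eq:exterior}
\{y\in X_\eps \;:\; d_\eps(y,c)\geq n\}
\end{equation}
is firm as well. Indeed, if a panel meets this set, then its chambers
furthest from $c$ belong to the set, and by (F1) and thickness there are
at least two of them.

\begin{lem}\label{lem:lift}
Let $x\in\Op(X)$, let $Y\subseteq X_\eps$ be a firm set containing
$x_\eps$, and let $z\in X_{-\eps}$. Then there is a path in $\Op(X)$ of
length $d_{-\eps}(x_{-\eps},z)$, from $x$ to a pair $y$ with
$y_{-\eps}=z$, along which the $\eps$-coordinate stays in~$Y$.
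\end{lem}

\begin{proof}
By induction along a minimal gallery from $x_{-\eps}$ to $z$, it suffices
to treat the case where these two chambers are $s$-adjacent for some
$s\in S$. The $s$-panel of $x_\eps$ contains two chambers of $Y$, and by
(F3) at least one of them is opposite $z$. Take it as $y_\eps$.
\end{proof}

When $Y$ is a half of the twin apartment of $x$, this is
\cite[Lemma~2.1]{CR}, which is traced there to Tits. The next consequence
is also a step in Caprace and R\'emy's proof of non-distortion.

\begin{lem}\label{lem:close}
Two pairs $x,y\in\Op(X)$ with $x_-=y_-$ are joined by a path of length
$d_+(x_+,y_+)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:lift} with $Y=\AAA_-(y)$ and $z=y_+$. The negative
coordinate of the endpoint lies in $\AAA_-(y)$ and is opposite $y_+$, so
it is $y_-$ by (F4).
\end{proof}

In particular $\Op(X)$ is connected: given two pairs, use
Lemma~\ref{lem:lift} with $Y=X_+$ to make their negative coordinates
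agree, and then Lemma~\ref{lem:close}.

\subsection*{Escaping in one building}

\begin{lem}\label{lem:escape}
Suppose that $W$ is infinite, and let $x\in\Op(X)$ and $c\in X_\eps$.
Then there is an infinite path $x=x^0,x^1,x^2,\dots$ in $\Op(X)$ such
that, for all $t\geq 0$,
\[
x^t_{-\eps}=x_{-\eps}
\qquad\text{and}\qquad
d_\eps(x^t_\eps,c)\geq t .
\]
\end{lem}

\begin{proof}
Given $x^t$, use (F2) to choose a panel in which $x^t_\eps$ is the
chamber nearest to $c$. This panel has at least two other chambers. They
are one step further from $c$ by (F1), and at least one of them is
opposite $x_{-\eps}$ by (F3). Take it as $x^{t+1}_\eps$.
\end{proof}

\subsection*{Divergence}

Fix $o\in\Op(X)$, and write $g.o=(g_+,g_-)$ for $g\in\Gamma$. As in
\cite{CR} and \cite{CDG}, let $\Sigma$ be the set of those $g$ for which
$g.o$ is equal or adjacent to $o$. It generates $\Gamma$, because
$\Op(X)$ is connected. If $\Gamma$ is a lattice, then $\Sigma$ is finite,
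because the buildings are locally finite and the stabilizer of $o$ is
finite. Let $d$ be the word metric defined by $\Sigma$.

Two distinct elements of $\Gamma$ are adjacent in the Cayley graph
exactly when their images in $\Op(X)$ are equal or adjacent. Hence
\begin{equation}\label{eq:lipschitz}
d(g,h)\geq d_\eps(g_\eps,h_\eps)
\qquad\text{for all $g,h\in\Gamma$ and both signs $\eps$.}
\end{equation}
Moreover, a path of positive length from $g.o$ to $h.o$ in $\Op(X)$ lifts
to a path of the same length from $g$ to $h$ in the Cayley graph: choose
any preimages of its inner vertices.

Following \cite{DMS}, define $\Div_0(n;\frac12)$ as the supremum, over
all $a,b,c\in\Gamma$ with $d(a,b)\leq n$, of the least length of a path
from $a$ to $b$ that avoids the open ball of radius
$\frac12 d(c,\{a,b\})$ about $c$. The next statement is
\cite[Theorem~4]{CDG}, with a constant that no longer depends on $(W,S)$.

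\begin{thm}\label{thm:divergence}
If $W$ is infinite, then $n\leq\Div_0(n;\frac12)\leq 17n$ for every
integer $n\geq 1$.
\end{thm}

\begin{proof}
The lower bound holds because $\Gamma$ is unbounded, by
Lemma~\ref{lem:escape} and~\eqref{eq:lipschitz}. For the upper bound, let
$a,b,c\in\Gamma$, and put $n=d(a,b)$ and $r=d(c,\{a,b\})$. If $n\leq r$,
then a geodesic from $a$ to $b$ stays within $r/2$ of $\{a,b\}$, hence at
distance at least $r/2$ from $c$. So assume that $n>r$. We build a path
in $\Op(X)$ out of four pieces,
\[
a.o\longrightarrow a'\longrightarrow x\longrightarrow b'
\longrightarrow b.o .
\]

\smallskip\noindent
\emph{The outer pieces.} By Lemma~\ref{lem:escape}, we can go $n$ steps
from $a.o$ with the positive coordinate escaping from $c_+$, and $4n$
steps from $b.o$ with the negative coordinate escaping from $c_-$. The
endpoints $a'$ and $b'$ satisfy
\[
a'_-=a_-,\quad d_+(a'_+,c_+)\geq n,
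\qquad\quad
b'_+=b_+,\quad d_-(b'_-,c_-)\geq 4n .
\]

\smallskip\noindent
\emph{From $a'$ to $x$.} We have
$d_-(a'_-,b'_-)\leq d_-(a_-,b_-)+d_-(b_-,b'_-)\leq 5n$. Apply
Lemma~\ref{lem:lift} to $a'$, with $z=b'_-$ and with the firm set
$Y=\{y\in X_+ : d_+(y,c_+)\geq n\}$ from~\eqref{eq:exterior}. This gives
a path of length at most $5n$ from $a'$ to a pair $x$ with $x_-=b'_-$.
Every vertex $v$ of this path satisfies $d_+(v_+,c_+)\geq n$.

\smallskip\noindent
\emph{From $x$ to $b'$.} Since $b'_+=b_+$, we have
\[
d_+(x_+,b'_+)\leq d_+(x_+,a'_+)+d_+(a'_+,a_+)+d_+(a_+,b_+)
\leq 5n+n+n=7n .
\]
So Lemma~\ref{lem:close} joins $x$ to $b'$ by a path of length at most
$7n$. Every vertex $v$ of this path is at most $7n/2$ steps from one of
its two ends, and both ends have negative coordinate $b'_-$. Therefore
\[
d_-(v_-,c_-)\geq 4n-\tfrac{7}{2}n=\tfrac12 n .
\]

\smallskip
The total length is at most $n+5n+7n+4n=17n$. Lift the path to a path
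from $a$ to $b$ in the Cayley graph, and let $g$ be a vertex of the lift.
If $g$ is on one of the two middle pieces, then $d(g,c)\geq n/2>r/2$
by~\eqref{eq:lipschitz}. Otherwise $g$ is on an outer piece, say $t$
steps from its end $a$ or $b$. Then $d(g,c)\geq t$ by
Lemma~\ref{lem:escape} and~\eqref{eq:lipschitz}, while $d(g,c)\geq r-t$
by the triangle inequality. Adding these gives $d(g,c)\geq r/2$.
\end{proof}

What remains is the easy implication of \cite[Proposition~1.1]{DMS},
whose proof we include.

\begin{proof}[Proof of Theorem~\ref{thm:cut-point}]
If $W$ is finite, then so is the lattice $\Gamma$, and its asymptotic
cones are points. Assume that $W$ is infinite. A change of finite
generating set alters the cones only by bi-Lipschitz homeomorphisms, so
we may work with the metric $d$.

Let $(\mathcal C,\dist)$ be an asymptotic cone of $(\Gamma,d)$. Let
$a,b,c$ be distinct points of $\mathcal C$, represented by sequences
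$(a_i),(b_i),(c_i)$ in $\Gamma$. Theorem~\ref{thm:divergence} provides
paths $\gamma_i$ from $a_i$ to $b_i$, of length at most $17\,d(a_i,b_i)$,
that stay at distance at least $\frac12 d(c_i,\{a_i,b_i\})$ from $c_i$.
Parametrize them by $[0,1]$ at constant speed. Their ultralimit is a
path from $a$ to $b$ in $\mathcal C$ which is $17\dist(a,b)$-Lipschitz
and stays at distance at least $\frac12\dist(c,\{a,b\})>0$ from $c$.
Hence $\mathcal C\setminus\{c\}$ is path-connected.
\end{proof}

\end{document}
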